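\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{point}[prop]{}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\Sp}{\mathcal S}
\newcommand{\dHo}{d_{\mathrm{Ho}}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Coherence of interleavings and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much homotopy coherence is needed to compare functors indexed by $\R^r$.
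Interleavings that are coherent to order $k$ control the homotopy interleaving distance if and only if $k\geq r$.
In one parameter the optimal loss is the factor $1+2/k$.
In any number of parameters, an interleaving in the homotopy category of functors can be rectified at the cost of the factor $3$, and no smaller factor works for all tame functors with values in spaces.
The upper bounds come from posets whose intervals are spheres of small dimension. The lower bounds come from the non-existence of certain matrix factorisations.
\end{abstract}

\section{Introduction}

Filtrations of spaces by several real parameters are the input of multiparameter persistence (see~\cite{BBS} for a survey). They are functors indexed by $\R^r$, and Chach\'olski, Jin and Tombari~\cite{CJT} single out three features of such functors: they can be compared by distances, they can be discretised on grids, and their homological algebra is governed by a local dimension of the indexing poset. In~\cite{CJT} the last two features are developed for realisations of posets, and tame functors are given a model structure. Distances are left for later work.

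Once there is a homotopy theory, there are several ways to say that two functors are $\epsilon$-interleaved:
\begin{itemize}
\item they are weakly equivalent to strictly $\epsilon$-interleaved functors. This gives the homotopy interleaving distance $d$ of Blumberg and Lesnick~\cite{BL}, who prove that it is universal among stable homotopy invariant distances on filtered spaces;
\item there are natural transformations in both directions whose composites are homotopic to the structure maps. This gives a distance $\dHo$, of the kind considered for sublevel sets by Frosini, Landi and M\'emoli~\cite{FLM};
\item they are $\epsilon$-interleaved after their values are placed in the homotopy $k$-category. This gives a distance $d_k$. For $k=1$, all diagrams are only required to commute up to homotopy.
\end{itemize}
The first distance is the one with the universal property, but its definition involves infinitely many higher homotopies. The others involve finitely many layers of them, and they are lower bounds for $d$. In this article we decide when, and how well, they control $d$.

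The answer is governed by the dimension. For functors indexed by $\R^r$, with values in an arbitrary model category or $\infty$-category, we show (Theorem~\ref{thm:threshold}):
\[
\text{a bound } d\leq C\,d_k \text{ holds for all functors if and only if } k\geq r.
\]
This can be read as a metric and homotopical form of Hilbert's syzygy theorem. We also prove
\[
d_k\leq d\leq \Bigl(1+\frac2k\Bigr)d_k\quad\text{for } r=1,
\qquad\qquad
\dHo\leq d\leq 3\,\dHo\quad\text{for every } r
\]
(Theorems~\ref{thm:one} and~\ref{thm:three}). All the constants in these two inequalities are optimal, already for tame functors (Theorems~\ref{thm:lower} and~\ref{thm:spaces}). In particular $\dHo\neq d$, and no finite order of coherence computes $d$.

The closest earlier work is that of Lanari and Scoccola~\cite{LS}. For $r=1$ they show that $d_1$ and $d$ agree up to a multiplicative constant, by passing to the even and odd terms of an interleaving. Following a suggestion in~\cite{BL}, they use a Toda bracket to show that the constant is at least $3/2$. They also show that $d_1$ does not control $d$ for $r\geq2$. To our knowledge, the optimal constant was not known, nor whether $\dHo$ equals $d$, nor whether $\dHo$ controls $d$ for $r\geq 2$.

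One discrepancy must be pointed out. In~\cite[Theorem A]{LS} the constant is given as $2$, for every cofibrantly generated model category. This value is incompatible with Theorem~\ref{thm:lower}, and the correct one is $3$. For functors indexed by $\Z$, the construction in Proposition~\ref{prop:discrete} turns a homotopy commutative $N$-interleaving into a $(3N-1)$-interleaving, and $3N-1=2N$ only for $N=1$. The qualitative conclusions of~\cite{LS} are not affected.

\medskip
The article has two parts. Part I contains the upper bounds. Its tool is obstruction theory for diagrams, in the tradition of Dwyer, Kan and Smith~\cite{DKS}. The poset indexing an interleaving contains spheres of all dimensions among its intervals, so this theory does not apply to it. In Section~\ref{sec:one} we discard a small portion of its relations, after which only spheres of dimension less than $k$ remain. The case $k=1$ is the even and odd argument of~\cite{LS}. In Section~\ref{sec:several} we pass from one parameter to many by treating the shifts of a functor as a one-parameter family.

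Part II contains the lower bounds. Without parameters, every homotopy equivalence can be made coherent by modifying one of its homotopies (compare~\cite{Vogt}). For interleavings each such modification costs a shift. We measure the total cost by assembling all the higher homotopies into a matrix factorisation, in the manner of Shamash and Eisenbud~\cite{Eis}. If the cost is too small, the entries of this factorisation are polynomials, and a determinant shows that this is impossible.

Two things are not settled here. We do not optimise the constant $C$ in Theorem~\ref{thm:threshold} for $r\geq2$. Also, the examples of Theorem~\ref{thm:lower} take values in differential graded modules, and those of Theorem~\ref{thm:spaces}, which take values in spaces, use six parameters. We do not determine the optimal constants for spaces with fewer parameters.

\bigskip
\noindent\textbf{Part I, rectification.}

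\section{Basic notions}

\begin{point}
We use $\infty$-categories as in~\cite{HTT}, and $\Sp$ denotes the $\infty$-category of spaces. Suppose $\C$ is presented by a combinatorial model category $\mathcal M$. Then, for a poset $J$, the $\infty$-category $\Fun(J,\C)$ is presented by the strict functors $J\to\mathcal M$ with objectwise weak equivalences~\cite[1.3.4.25]{HA}. Thus all colimits in $\C$ are homotopy colimits, and every functor to $\C$ has a strict model.

For $k\geq1$, the \textbf{homotopy $k$-category} $h_k\C$ has the same objects as $\C$, and its mapping spaces are the $(k-1)$-truncations of those of $\C$~\cite[2.3.4]{HTT}. For example, $h_1\C$ is the homotopy category. On mapping spaces, the functor $\C\to h_k\C$ has $(k-1)$-connected fibres. We denote it by a bar.
\end{point}

\begin{point}
Let $J$ be $\R^r$, or a grid $(\eta\Z)^r$ with $\eta>0$. For $t$ in $\R$, respectively in $\eta\Z$, write $p+t$ for $p+(t,\dots,t)$. The value of $X\colon J\to\C$ at $p$ is denoted by $X_p$, and its \textbf{shift} is given by $X(t)_p=X_{p+t}$. For $t\geq0$ there is a \textbf{structure map} $\pi\colon X\to X(t)$.

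For $\epsilon>0$, let $J[\epsilon]$ be the set $J\times\{0,1\}$ with the order
\[
(p,i)\leq(q,j)\quad\text{if}\quad p+\epsilon|i-j|\leq q .
\]
The two copies of $J$ are its \textbf{sheets}. An \textbf{$\epsilon$-interleaving} of $X$ and $Y$ is a functor $J[\epsilon]\to\C$ whose restrictions to the sheets are equivalent to $X$ and $Y$. It restricts to an $\epsilon'$-interleaving for every $\epsilon'\geq\epsilon$.

For $X,Y\colon\R^r\to\C$, let $d(X,Y)$ be the infimum of the $\epsilon$ for which an $\epsilon$-interleaving exists. In a combinatorial model category this is the homotopy interleaving distance. Set $d_k(X,Y):=d(\bar X,\bar Y)$, computed in $h_k\C$. Let $\dHo(X,Y)$ be the infimum of the $\epsilon$ for which there are $f\colon X\to Y(\epsilon)$ and $g\colon Y\to X(\epsilon)$ with $gf\simeq\pi$ and $fg\simeq\pi$ in $\Fun(\R^r,\C)$. Here and below, shifts of morphisms are left implicit. Clearly $d_k\leq d$ and $d_1\leq \dHo\leq d$.
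\end{point}

\begin{point}\label{pt:round}
Let $\lfloor-\rfloor\colon\R^r\to(\eta\Z)^r$ round every coordinate down, and let $X^\flat$ be the functor $p\mapsto X_{\lfloor p\rfloor}$. The assignment $(p,0)\mapsto p$, $(p,1)\mapsto\lfloor p\rfloor$ is a monotone map $\R^r[\eta]\to\R^r$. Hence $d(X,X^\flat)\leq\eta$. Rounding commutes with shifts by elements of $\eta\Z$. Thus, if the restrictions of $X$ and $Y$ to the grid are $\epsilon$-interleaved, then so are $X^\flat$ and $Y^\flat$.

A functor on $\R^r$ is \textbf{tame} if it is the left Kan extension of a functor on a finite grid. Up to translation, these are the tame functors of~\cite{CJT} on the realisation $\mathcal R(\mathbb N^r)=[0,\infty)^r$, extended by the initial object.
\end{point}

The following fact is known~\cite{BL,LS}. We recall the argument in the present language.

\begin{lemma}\label{lem:triangle}
The function $d$ satisfies the triangle inequality.
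\end{lemma}
\begin{proof}
The Yoneda embedding does not change $d$, so we may assume that $\C$ is cocomplete. Consider an $\epsilon$-interleaving of $X$ and $Y$ and an $\epsilon'$-interleaving of $Y$ and $Z$. Form the poset with three sheets, where crossing between sheets $0$ and $1$ costs $\epsilon$ and crossing between sheets $1$ and $2$ costs $\epsilon'$. Take the left Kan extensions of the two interleavings to this poset, and their pushout along the left Kan extension of $Y$.

Among the points of sheets $1$ and $2$ below $(p,0)$ there is a largest one, and it lies on sheet $1$. So on sheet $0$ one leg of the pushout is an equivalence, and the pushout restricts to $X$. In the same way it restricts to $Z$ on sheet $2$. This gives an $(\epsilon+\epsilon')$-interleaving.
\end{proof}

\section{Lifting functors and natural transformations}

For $a<b$ in a poset, $(a,b)$ denotes the open interval between them, identified with its nerve. The empty space is regarded as the sphere of dimension $-1$.

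\begin{prop}\label{prop:lift}
Let $Q$ be a poset whose intervals are finite. Assume that each $(a,b)$ is homotopy equivalent to a complex of dimension at most $k-1$. Then every functor $Q\to h_k\C$ lifts to $\C$.
\end{prop}
\begin{proof}
Model $\C\to h_k\C$ by a functor of fibrant simplicial categories that is the identity on objects and a Kan fibration on mapping spaces. We have to lift a simplicial functor out of $\mathfrak C[Q]$~\cite[1.1.5]{HTT}.

The mapping space $\mathfrak C[Q](a,b)$ is the nerve of the poset of chains in $(a,b)$, the empty chain included. A simplex is a composite of shorter morphisms exactly when all its chains are non-empty. These simplices form the barycentric subdivision $\partial$ of $(a,b)$, and the whole mapping space is the cone on $\partial$.

We lift by induction on the size of the interval. The lift on $\partial$ is determined by the earlier steps, and we need to extend it over the cone. Since the cone is contractible, the fibration pulled back to it is trivial. The given lift is then a map from $\partial$ to a $(k-1)$-connected space. It is null-homotopic by assumption, so it extends.
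\end{proof}

The hypothesis is related to the parental dimension of~\cite{CJT}. In a finite poset, the parental dimension of $b$ is the largest size of a set of parents of $b$ that has a lower bound.

\begin{cor}
Let $Q$ be a finite upper semilattice whose elements have parental dimension at most $k+1$. Then every functor $Q\to h_k\C$ lifts to $\C$.
\end{cor}
\begin{proof}
Each closed interval $[a,b]$ is a lattice with at most $k+1$ coatoms. By the crosscut theorem~\cite[Theorem 10.8]{Bj}, $(a,b)$ is homotopy equivalent to a simplicial complex with at most $k+1$ vertices. Such a complex is a simplex or has dimension at most $k-1$.
\end{proof}

\begin{point}\label{pt:cubes}
Let $X,Y\colon\Z^r\to\C$. The space $\Map(X,Y)$ is the limit of the spaces $\Map(X_a,Y_b)$ over the poset of boxes $[a,b]$, ordered by inclusion~\cite[Section 5]{GHN}. It is enough to use the unit cubes, that is, the boxes with $b-a\in\{0,1\}^r$. Indeed, the unit cubes inside a given box form the face poset of a contractible complex. Thus a natural transformation is built cell by cell over the cubical subdivision of $\R^r$.

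For $\phi$ in $\Map(\bar X,\bar Y)$, computed in $h_k\C$, let $L_\phi$ be the fibre of $\Map(X,Y)$ over $\phi$. It is the limit of a functor on unit cubes whose values are $(k-1)$-connected. Since the cubes have dimension at most $r$, obstruction theory gives the following.
\begin{enumerate}
\item The space $L_\phi$ is $(k-r-1)$-connected. In particular, for $k\geq r$ it is non-empty, so $\bar X\simeq\bar Y$ implies $X\simeq Y$. For $m=k-r\geq1$, the functor
\[
h_m\Fun(\Z^r,\C)\to h_m\Fun(\Z^r,h_k\C)
\]
is fully faithful.
\item If $k=r\geq2$, then $\pi_0L_\phi$ is a torsor under an abelian group. This is the $r$-th cohomology group of the cubical complex, with coefficients in $\pi_r$ of the values of the functor. A natural transformation between such functors induces an affine map of torsors, whose linear part is given by its effect on these coefficients.
\end{enumerate}
\end{point}

\section{Interleavings in one parameter}\label{sec:one}

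Our aim in this section is to prove:

\begin{thm}\label{thm:one}
Let $\C$ be an $\infty$-category and $m\geq1$. For all $X,Y\colon\R\to\C$,
\[
d(X,Y)\leq\Bigl(1+\frac2m\Bigr)d_m(X,Y).
\]
\end{thm}

It follows from a discrete statement.

\begin{prop}\label{prop:discrete}
Let $D\geq1$ be an integer and $N=mD$. If $X,Y\colon\Z\to\C$ are $N$-interleaved in $h_m\C$, then they are $(N+2D)$-interleaved in $\C$.
\end{prop}
\begin{proof}
For an integer $u$, let $\lceil u\rceil$ be the least multiple of $2N$ that is at least $u$, and set
\[
\kappa(u):=\min\{u+2D,\ \lceil u\rceil\}.
\]
The map $\kappa$ is monotone and commutes with translation by $2N$. It satisfies $u\leq\kappa(u)\leq u+2D$ and $\kappa^m(u)=\lceil u\rceil$. On $\Z\times\{0,1\}$ define
\[
\Theta(u+iN,\,i):=(\kappa(u)+(i+1)N,\ 1-i).
\]
Then the first coordinate of $\Theta^j(u+iN,i)$ is $\kappa^j(u)+(i+j)N$.

Let $Q$ be the set $\Z\times\{0,1\}$ with the following order. Each sheet has its usual order. For $q$ and $q'$ on different sheets, $q\leq q'$ if $\Theta q\leq q'$. The identity gives monotone maps
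\[
\Z[N+2D]\to Q\to\Z[N].
\]

We claim that every open interval of $Q$ is contractible or a sphere of dimension at most $m-1$. Let $q=(u+iN,i)<q'$, and let $q^+$ be the successor of $q$ on its sheet. Write $\up y$ for the set of elements $\geq y$. Put
\[
y_j:=\Theta^jq^+,\qquad z_j:=\Theta^{j+1}q,\qquad
A_j:=\{a\in\up y_j\cup\up z_j\mid a<q'\}.
\]
Then $A_0=(q,q')$. The points $y_j$ and $z_j$ lie on different sheets. There are two cases.
\begin{itemize}
\item If $y_j$ and $z_j$ are comparable, then $A_j$ is empty or has a least element.
\item If they are not comparable, then $\up y_j\cap\up z_j=\up y_{j+1}\cup\up z_{j+1}$. So $A_j$ is the union of two up-sets, each of which is empty or has a least element, and their intersection is $A_{j+1}$. Hence $A_j$ is empty, contractible, or the suspension of $A_{j+1}$.
\end{itemize}
The claim follows once we know that $y_m$ and $z_m$ are comparable. If $u$ is not a multiple of $2N$, then $\lceil u+1\rceil=\lceil u\rceil$, so $y_m=\Theta^mq\leq z_m$. If $u$ is a multiple of $2N$, then $\lceil u+1\rceil=u+2N$, so $y_m=\Theta^{m+2}q\geq z_m$. This proves the claim.

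Restrict the given interleaving to $Q$ and lift it to $\C$ by Proposition~\ref{prop:lift}. By~\ref{pt:cubes}.(1) with $r=1$, the lift is equivalent to $X$ and $Y$ on the sheets. Its restriction to $\Z[N+2D]$ is the required interleaving.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Assume that $X$ and $Y$ are $\epsilon$-interleaved in $h_m\C$. Apply Proposition~\ref{prop:discrete} to their restrictions to $\eta\Z$, where $\eta=\epsilon/(mD)$. By~\ref{pt:round} and Lemma~\ref{lem:triangle}, we get $d(X,Y)\leq(1+2/m)\epsilon+2\eta$. Now let $D$ tend to infinity.
\end{proof}

\section{Interleavings in several parameters}\label{sec:several}

In this section we prove the following two results.

\begin{thm}\label{thm:three}
Let $\C$ be an $\infty$-category. For all $X,Y\colon\R^r\to\C$, we have $d(X,Y)\leq3\,\dHo(X,Y)$.
\end{thm}

\begin{thm}\label{thm:threshold}
Let $k,r\geq1$.
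\begin{enumerate}
\item If $k\geq r$, then $d(X,Y)\leq C\,d_k(X,Y)$ for every $\infty$-category $\C$ and all $X,Y\colon\R^r\to\C$. One can take $C=1+2/(k-r)$ for $k>r$, and $C=21$ for $k=r$.
\item If $k<r$, there are tame functors $X,Y\colon\R^r\to\Sp$ with $d_k(X,Y)=0$ and $d(X,Y)>0$.
\end{enumerate}
\end{thm}

Given $\eta>0$, the shifts of a functor $X$ on $\R^r$ or on $(\eta\Z)^r$ form a one-parameter family $\widehat X$, indexed by $\eta\Z$ and defined by $\widehat X_t:=X(t)$. An interleaving of $\widehat X$ and $\widehat Y$ need not be compatible with shifts in any way. Nevertheless it descends.

\begin{lemma}\label{lem:descent}
Let $X,Y\colon\R^r\to\C$ and $\epsilon\in\eta\Z$. If $\widehat X,\widehat Y\colon\eta\Z\to\Fun(\R^r,\C)$ are $\epsilon$-interleaved, then $d(X,Y)\leq\epsilon+2\eta$.
\end{lemma}
\begin{proof}
We may assume that $\C$ is cocomplete. The interleaving is a functor on $(\eta\Z)[\epsilon]\times\R^r$. Take its left Kan extension along the monotone map
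\[
(\eta\Z)[\epsilon]\times\R^r\to\R^r[\epsilon],\qquad ((t,i),p)\mapsto(p+t,i).
\]
This is an $\epsilon$-interleaving of some functors $X'$ and $Y'$. It suffices to show that $d(X,X')\leq\eta$, the case of $Y$ being the same.

The value $X'_q$ is a colimit over the points $((t,i),p)$ with $p+t+i\epsilon\leq q$. Those with $i=0$ are cofinal, since $((t+i\epsilon,0),p)$ is the least of them above $((t,i),p)$. Among them consider the zigzag $Z$ with
\[
\text{sinks } ((t,0),q-t)\qquad\text{and}\qquad\text{sources } ((t,0),q-t-\eta),\qquad t\in\eta\Z .
\]
The points of $Z$ above a given point form a non-empty segment of the zigzag. So $Z$ is cofinal too. Set $\chi(z)=1$ for sources and $\chi(z)=0$ for sinks. Then, naturally in $q$,
\[
X'_q\simeq\colim_{z\in Z}X_{q-\eta\chi(z)}.
\]
The map $Z\times\R^r[\eta]\to\R^r$ given by $(z,(q,0))\mapsto q-\eta\chi(z)$ and $(z,(q,1))\mapsto q$ is monotone. Compose it with $X$ and take the colimit over $Z$. Since $Z$ is contractible, the result is an $\eta$-interleaving of $X'$ and $X$.
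\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $f\colon X\to Y(\epsilon)$ and $g\colon Y\to X(\epsilon)$ satisfy $gf\simeq\pi$ and $fg\simeq\pi$, and let $\eta=\epsilon/N$. The shifts of $f$ and $g$ form an $\epsilon$-interleaving of $\widehat X$ and $\widehat Y$ in $h_1\Fun(\R^r,\C)$. By Proposition~\ref{prop:discrete} with $m=1$, the families $\widehat X$ and $\widehat Y$ are $3\epsilon$-interleaved. Lemma~\ref{lem:descent} gives $d(X,Y)\leq3\epsilon+2\eta$, and $N$ is arbitrary.
\end{proof}

The borderline case $k=r$ needs one more lemma. It is a version of the fact that the kernel of a linear extension of categories squares to zero (see~\cite{Baues}).

\begin{lemma}\label{lem:border}
Let $k=r\geq2$, let $X\colon\Z^r\to\C$, and let $\tau\colon X\to X(n)$ satisfy $\bar\tau\simeq\bar\pi$. Then there are $\tau',\tau''\colon X\to X(n)$ such that $\tau'\tau$ and $\tau\tau''$ are homotopic to $\pi\colon X\to X(2n)$.
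\end{lemma}
\begin{proof}
Let $L$ and $L'$ be the fibres over the structure maps $\bar X\to\bar X(n)$ and $\bar X\to\bar X(2n)$, as in~\ref{pt:cubes}. Regard $\tau$ and $\pi$ as points of $L$. Precomposition with them gives affine maps $R_\tau,R_\pi\colon\pi_0L\to\pi_0L'$. On the cube $[a,b]$ they are induced by $\tau_a$ and $\pi_a$, which lie in the same connected fibre. Hence they have the same linear part, and their images are cosets of one subgroup.

The naturality square of $\tau$ gives a homotopy $\pi\tau\simeq\tau\pi$. This homotopy is natural in $\tau$ and in $\C$. For $\tau=\pi$ it is constant, because it then comes from a diagram in the poset $\Z^r$. It therefore defines a path in $L'$, so that $R_\tau(\pi)=R_\pi(\tau)$. The two cosets meet, and thus they coincide. In particular $R_\pi(\pi)=R_\tau(\tau')$ for some $\tau'$. The same argument with postcomposition gives $\tau''$.
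\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(1) Assume that $X$ and $Y$ are $\epsilon$-interleaved in $h_k\C$. Restrict them to the grid $J=(\eta\Z)^r$ with $\eta=\epsilon/N$.

Let $k>r$ and $m=k-r$, and take $N$ divisible by $m$. Pull the interleaving back along $((t,i),p)\mapsto(p+t,i)$. We obtain an $\epsilon$-interleaving of the images of $\widehat X$ and $\widehat Y$ in $\Fun(J,h_k\C)$. By~\ref{pt:cubes}.(1), $\widehat X$ and $\widehat Y$ are $\epsilon$-interleaved in $h_m\Fun(J,\C)$. By Proposition~\ref{prop:discrete} they are $(1+2/m)\epsilon$-interleaved in $\Fun(J,\C)$. After rounding, Lemma~\ref{lem:descent} applies to $X^\flat$ and $Y^\flat$. This gives $d(X,Y)\leq(1+2/m)\epsilon+4\eta$.

Let $k=r$. The case $r=1$ is covered by Theorem~\ref{thm:one}, so assume $r\geq2$. By~\ref{pt:cubes}.(1), the two transformations of the interleaving lift to $f\colon X\to Y(\epsilon)$ and $g\colon Y\to X(\epsilon)$ on $J$. Apply Lemma~\ref{lem:border} to $gf$ and to $fg$. We get $g',g''\colon Y\to X(3\epsilon)$ with $g'f\simeq\pi$ and $fg''\simeq\pi$. Then
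\[
\pi g'\simeq g'fg''\simeq\pi g''\colon Y\to X(7\epsilon).
\]
This map and $\pi f\colon X\to Y(7\epsilon)$ show that $\dHo(X^\flat,Y^\flat)\leq7\epsilon$. By Theorem~\ref{thm:three}, $d(X,Y)\leq21\epsilon+2\eta$.

In both cases, let $N$ tend to infinity.

\smallskip
(2) It is enough to treat $k=r-1$. Consider the functor on the cube $\{0<1\}^r$ without its top vertex that has the value $S^0$ at the bottom vertex and is a point elsewhere. Its colimit is $S^{r-1}$. Extend it to the whole cube in two ways, with $S^{r-1}$ at the top: once by the identity of the colimit, and once by a constant map. The first cube is cocartesian and the second is not. However, the mapping spaces from $S^0$ and from a point to $S^{r-1}$ are $(r-2)$-connected. They become contractible in $h_{r-1}\Sp$, so there the two cubes are equivalent.

Let $X$ and $Y$ be the left Kan extensions of these cubes along $\{0,1\}^r\subset\R^r$. They are tame, and $d_{r-1}(X,Y)=0$. Suppose they were $\epsilon$-interleaved with $\epsilon\leq1/8$. For $p$ in $\{1/4,5/4\}^r$, both composites of two consecutive maps in
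\[
X_p\to Y_{p+\epsilon}\to X_{p+2\epsilon}\to Y_{p+3\epsilon}
\]
would be equivalences. The first map would then be an equivalence between the two cubes, which is impossible.
\end{proof}

\bigskip
\noindent\textbf{Part II, obstructions.}
In this part we show that the constants in Theorems~\ref{thm:one} and~\ref{thm:three} cannot be lowered. We work over $\F_2$. This removes all signs and allows a compactness argument.

\section{Matrix factorisations}

Fix $m\geq1$. Our aim is to prove:

\begin{thm}\label{thm:lower}
There is a combinatorial model category $\mathcal M$ with the following property. For every $c<1+2/m$ there are tame functors $X,Y\colon\R\to\mathcal M$ with $d_m(X,Y)\leq1$ and $d(X,Y)\geq c$.
\end{thm}

\begin{point}\label{pt:algebra}
Let $B$ be the ring of $2\times2$ matrices over $\F_2[x,z]$, with matrix units $e_{ab}$. Give the monomial $x^iz^je_{ab}$
\[
\text{the \textbf{degree} }\ mj-i\qquad\text{and the \textbf{weight} }\ (m+2)j-i+a-b .
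\]
Both are additive under multiplication. The weight minus the degree equals $2j+a-b$. Consequently:
\begin{enumerate}
\item a monomial of degree $n$ has weight at least $(1+2/m)n-1$;
\item there are finitely many monomials of a given degree and bounded weight;
\item the weight and the degree of a monomial have different parities exactly when $a\neq b$.
\end{enumerate}
Define
\[
w:=1+zx^m,\qquad s:=e_{21}+w\,e_{12},\qquad \partial b:=x(sb+bs).
\]
Since $s^2=w$ is central, $\partial$ is a derivation with $\partial^2=0$, and $\partial s=0$. The monomials of $s$ have degree $0$ and weight $\pm1$. So $\partial$ lowers the degree by one, does not increase weights, and preserves their parity.

Let $\B$ be the differential graded category with objects $(t,i)\in\R\times\{0,1\}$, where the complex $\B((t,i),(t',j))$ is spanned by the monomials whose weight is at most $t'-t$ and is congruent to $i+j$ modulo $2$. Composition is multiplication in $B$. We use the same symbol for its differential graded nerve~\cite[1.3.1]{HA}. The homotopy groups of its mapping spaces are the homology groups of these complexes in non-negative degrees.

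For $i=0,1$, define a functor $\ell^i\colon\R\to\B$ that sends $t$ to $(t,i)$ and every relation to $1\in B$.
\end{point}

\begin{lemma}\label{lem:orderm}
The functors $\ell^0$ and $\ell^1$ are $1$-interleaved in $h_m\B$.
\end{lemma}
\begin{proof}
Let $\B/z$ be obtained by setting $z=0$. There $s^2=1$, so $s$ defines a strict $1$-interleaving. It remains to show that $h_m\B\to h_m(\B/z)$ is an equivalence.

We first check that the morphism complexes of $\B$ have no homology in negative degrees. Filter them by powers of $z$, and then by weight. These filtrations are finite in each degree by~\ref{pt:algebra}.(2). The associated graded complex is a direct summand of $B$ with the differential $b\mapsto x(e_{21}b+be_{21})$. On constant matrices, the kernel and the image of $b\mapsto e_{21}b+be_{21}$ are both spanned by $1$ and $e_{21}$. So the homology is spanned by elements $z^j$ and $z^je_{21}$, which have non-negative degrees.

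The kernel of $\B\to\B/z$ on each morphism complex is $z$ times another morphism complex, and $z$ has degree $m$. Hence the kernel has no homology below degree $m$. The functor is therefore an isomorphism on homology in degrees less than $m$.
\end{proof}

\begin{point}
Let $\mathcal M$ be the category of right differential graded $\B$-modules, with the projective model structure. The Yoneda embedding identifies $\B$ with a full subcategory of the $\infty$-category presented by $\mathcal M$.

A module $M$ has shifts, given by $M(\omega)(t,i)=M(t-\omega,i)$. The central element $1\in B$ defines structure maps $\pi\colon M\to M(\omega)$ for $\omega\geq0$. Let $F^i$ be the module represented by $(0,i)$. Then $\ell^i$ corresponds to the family of shifts $t\mapsto F^i(t)$. Put $F:=F^0\oplus F^1$. An element of the complex $\Hom(F,M(\omega))$ is called a map $F\to M$ \textbf{of weight $\omega$}. It can be regarded as a map of any larger weight by composing with $\pi$. Maps $F\to F$ are $2\times2$ matrices over $B$, with even weights on the diagonal and odd weights off the diagonal.
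\end{point}

\begin{prop}\label{prop:obstruction}
Let $\eta>0$, and let $c$ be a positive element of $\eta\Z$. If the restrictions of $\ell^0$ and $\ell^1$ to $\eta\Z$ are $c$-interleaved in $\B$, then $c+2\eta\geq1+2/m$.
\end{prop}
\begin{proof}
We first make the interleaving compatible with shifts, as in Lemma~\ref{lem:descent}. We then transfer it to $F$, and finally take a determinant.

\smallskip
\noindent\emph{Step 1.}
Represent the interleaving by a projectively cofibrant functor $G\colon(\eta\Z)[c]\to\mathcal M$. All maps in $G$ are cofibrations, and hence injective. Let $M^i$ be the cokernel of
\[
\delta\colon\bigoplus_{t\in\eta\Z}G_{t,i}(-t-\eta)\to\bigoplus_{t\in\eta\Z}G_{t,i}(-t).
\]
On the summand indexed by $t$, the map $\delta$ is the sum of the structure map to $G_{t,i}(-t)$ and the map of $G$ to $G_{t+\eta,i}(-t-\eta)$. The maps $G_{t,i}\to G_{t+c,1-i}$ induce $\sigma\colon M^i\to M^{1-i}(c)$. In the cokernel, the maps of $G$ along a sheet become structure maps. Therefore $\sigma^2=\pi$ holds strictly.

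Looking at the largest index $t$ shows that $\delta$ is injective. So $M^i$ is quasi-isomorphic to the cone of $\delta$. Up to quasi-isomorphism, this cone depends only on the equivalence class of the sheet, so we may compute it with $G_{t,i}=F^i(t)$. It is then the cellular chain complex of a line, with $F^i$ at each vertex and $F^i(-\eta)$ on each edge. The quotient by one vertex is a direct sum of cones of $\pi\colon F^i(-\eta)\to F^i$. On such a cone, the structure map for the shift $\eta$ is null-homotopic.

Put $M:=M^0\oplus M^1$. Since $F^i$ is representable, we obtain a chain map $\iota_0\colon F\to M$ that preserves the two summands and satisfies:
\begin{equation}\label{eq:cone}
\text{the structure map for the shift $\eta$ is zero on the homology of the cone of $\iota_0$.}
\end{equation}

\smallskip
\noindent\emph{Step 2.}
Let $\omega_k:=k(c+2\eta)-\eta$ for $k\geq1$. We construct $\theta_k\colon F\to F$ of degree $k-1$ and $\iota_k\colon F\to M$ of degree $k$, both of weight $\omega_k$. They will preserve the two summands for even $k$ and exchange them for odd $k$. Let $v$ be a formal variable, and set $\theta=\sum_{k\geq1}v^k\theta_k$ and $\iota=\sum_{k\geq0}v^k\iota_k$. We require the vanishing of
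\[
R:=\partial\theta+\theta^2+v^2,\qquad R':=\partial\iota+v\sigma\iota+\iota\theta,
\]
where the coefficient of $v^k$ is read in weight $\omega_k$.

Assume that the terms of index less than $k$ have been found, and form $R$ and $R'$ from them. Their coefficients at $v^k$ are
\[
\rho=\sum_{\substack{a+b=k\\ a,b\geq1}}\theta_a\theta_b+\delta_{k,2},\qquad
\rho'=\sigma\iota_{k-1}+\sum_{\substack{a+b=k\\ a,b\geq1}}\iota_a\theta_b ,
\]
where $\delta_{k,2}$ is the Kronecker symbol. Both have weight $\omega_k-\eta$. Indeed, $\omega_a+\omega_b=\omega_k-\eta$, and $\sigma\iota_{k-1}$ has weight $c+\omega_{k-1}<\omega_k-\eta$ for $k\geq2$ and weight $c=\omega_1-\eta$ for $k=1$. Using $\sigma^2=\pi$, one computes
\[
\partial R=\theta R+R\theta,\qquad \partial R'=v\sigma R'+R'\theta+\iota R .
\]
The lower coefficients of $R$ and $R'$ vanish. By the same weight count, their products on the right-hand sides vanish in weight $\omega_k-\eta$. So in that weight $\partial\rho=0$ and $\partial\rho'=\iota_0\rho$. This says that $(\rho,\rho')$ is a cycle with values in the cone of $\iota_0$. By~\eqref{eq:cone} it is a boundary in weight $\omega_k$. That is, there are $\theta_k$ and $\iota_k$ with
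\[
\partial\theta_k=\rho,\qquad\partial\iota_k+\iota_0\theta_k=\rho'.
\]
As $\iota_0$ preserves the summands, they can be chosen to act on the summands as prescribed. This completes the induction.

\smallskip
\noindent\emph{Step 3.}
Suppose $c+2\eta<1+2/m$. The entries of $\theta_k$ have degree $k-1$ and weight at most $\omega_k$. By~\ref{pt:algebra}.(1) they vanish for large $k$. So $\theta$ is a polynomial in $v$, and $\Delta:=xs+\theta$ is a $4\times4$ matrix over $\F_2[x,z,v]$. It satisfies
\[
\Delta^2=x^2w+\partial\theta+\theta^2=\Phi,\qquad\text{where }\ \Phi:=x^2+v^2+zx^{m+2}.
\]
The monomials of $\theta_k$ have degree $k-1$ and weight congruent to $k$ modulo $2$. By~\ref{pt:algebra}.(3) they involve only $e_{21}$ and $e_{12}$. Hence $\Delta=e_{21}\otimes U+e_{12}\otimes V$ for $2\times2$ matrices $U$ and $V$ over $\F_2[x,z,v]$, with
\[
UV=\Phi\cdot\mathrm{id},\qquad U|_{v=0}=x\cdot\mathrm{id}.
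\]
The polynomial $\Phi$ is irreducible, because it has degree one in $z$ and its coefficients $x^{m+2}$ and $(x+v)^2$ are coprime. Since $\det U$ divides $\Phi^2$, it is a power of $\Phi$. Setting $v=0$, we find that $x^2$ is a power of $x^2(1+zx^m)$. This is a contradiction.
\end{proof}

The obstruction is already visible on a finite set of indices.

\begin{cor}\label{cor:window}
Let $c$ be a positive element of $\eta\Z$ with $c+2\eta<1+2/m$. Then there is $T$ such that the restrictions of $\ell^0$ and $\ell^1$ to $I_T:=\eta\Z\cap[-T,T]$ do not extend, even up to equivalence, to a functor $I_T[c]\to\B$. Here $I_T[c]$ is ordered as a subposet of $(\eta\Z)[c]$.
\end{cor}
\begin{proof}
Restriction to the sheets is an isofibration of functor categories. So if there is an extension up to equivalence, there is a strict one. A functor from a poset to $\B$ assigns to each chain $q_0<\dots<q_n$ a morphism $G_{0\dots n}$ of degree $n-1$, subject to
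\begin{equation}\label{eq:nerve}
\partial G_{0\dots n}=\sum_{0<j<n}\bigl(G_{0\dots\widehat{\jmath}\dots n}+G_{j\dots n}\,G_{0\dots j}\bigr).
\end{equation}
By~\ref{pt:algebra}.(2), the set of extensions to $I_T[c]$ is finite. If it were non-empty for every $T$, the inverse limit of these sets would be non-empty. This contradicts Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
After increasing $c$, we may assume that $c$ and $1$ lie in $\eta\Z$ and that $c+2\eta<1+2/m$. Take $T$ from Corollary~\ref{cor:window}. Define $X_t:=F^0(\lfloor t\rfloor)$ and $Y_t:=F^1(\lfloor t\rfloor)$ if $\lfloor t\rfloor\in I_T$, and $X_t:=Y_t:=0$ otherwise. These functors are tame.

Round the interleaving of Lemma~\ref{lem:orderm}, restrict it to the convex subset of $\R[1]$ where $\lfloor t\rfloor\in I_T$, and extend it by zero. This shows that $d_m(X,Y)\leq1$. A $c$-interleaving of $X$ and $Y$ would restrict to a functor $I_T[c]\to\B$, which Corollary~\ref{cor:window} excludes. Hence $d(X,Y)\geq c$.
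\end{proof}

\section{Tame functors with values in spaces}

We finish by transporting the obstruction for $m=1$ to filtrations of spaces.

\begin{thm}\label{thm:spaces}
Let $r\geq6$ and $c<3$. There are tame functors $X^0,X^1\colon\R^r\to\Sp$ with $\dHo(X^0,X^1)\leq1$ and $d(X^0,X^1)\geq c$.
\end{thm}

The example is the universal interleaving in the homotopy category. Its two objects, two maps and two homotopies are the six cells of a $2$-sphere, and each cell will give one parameter. As before, we may assume that $c$ and $1$ lie in $\eta\Z$ and that $c+2\eta<3$. Let $T$ be given by Corollary~\ref{cor:window} for $m=1$.

\begin{point}
Let $A:=\{0,1,2\}\times\{0,1\}$. For $u=(j,a)$ and $u'=(j',a')$ in $A$, set
\[
\lambda(u,u'):=\begin{cases}0&\text{if }u=u',\\ |a-a'|&\text{if }j>j',\\ \infty&\text{otherwise.}\end{cases}
\]
This function satisfies the triangle inequality. Order $P:=A\times\eta\Z$ by setting $(u,t)\leq(u',t')$ if $t'-t\geq\lambda(u,u')$. Let $W$ be the set of relations with $t=t'$, and let $\U$ be the $\infty$-category obtained from $P$ by inverting $W$. For $a=0,1$, the points $p^a_t:=((0,a),t)$ define a functor $p^a\colon\eta\Z\to\U$.
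\end{point}

\begin{lemma}\label{lem:UtoB}
There is a functor $\U\to\B$ that takes $p^a$ to the restriction of $\ell^a$, for $a=0,1$.
\end{lemma}
\begin{proof}
The element $h:=ze_{12}$ has degree $1$ and weight $2$, and $\partial h=zx=1+s^2$. Call $a$ the \emph{type} of the point $((j,a),t)$, and send this point to $(t,a)$. Send a relation to $1$ if it preserves the type and to $s$ otherwise. Send a chain of three points to $h$ if their types alternate and to $0$ otherwise. Send longer chains to $0$. The weights are admissible, because each change of type increases $t$ by at least $1$.

We check~\eqref{eq:nerve}. For $n=1$ it says that $1$ and $s$ are cycles. For $n=2$ it is $\partial h=1+s^2$ or is trivial. Each change of type lowers $j$, so the type changes at most twice along a chain. For $n=3$, non-zero terms occur only for the type patterns $aaba$, $abba$ and $abaa$, and in each case the right-hand side is $h+h=0$. For $n\geq4$ all terms vanish. The resulting functor $P\to\B$ sends $W$ to identities, so it factors through $\U$.
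\end{proof}

\begin{point}\label{pt:Z}
Let $J:=P^{\mathrm{op}}$, and write $\langle u,\tau\rangle$ for its point $(u,-\tau)$. Shifts act by raising $\tau$. Presheaves on $\U$ are the functors $J\to\Sp$ that invert $W$. Let $Z^a$ be the presheaf represented by $p^a_0$. It is empty for $\tau<0$, since the projection $P\to\eta\Z$ inverts $W$.

The functor $Z^a$ is the $W$-localisation of the presheaf on $P$ represented by $p_0^a$, and shifts preserve $W$. Hence the family $t\mapsto Z^a(t)$ is the composite of $p^a$ with the Yoneda embedding of $\U$.

The zigzags
\[
p^a_0\xleftarrow{\ \sim\ }((1,a),0)\longrightarrow p^{1-a}_1
\]
define maps $Z^a\to Z^{1-a}(1)$. The point $((2,a),0)$ lies below both $((1,a),0)$ and $((1,1-a),1)$, and its relation to $p^a_0$ is in $W$. It follows that the composite $Z^a\to Z^{1-a}(1)\to Z^a(2)$ is homotopic to the structure map.
\end{point}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
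It is enough to treat $r=6$. For larger $r$, pull back along the map that replaces the last $r-5$ coordinates by their minimum. This map commutes with shifts and has a monotone section that does too.

Choose $L>2T$, and put $\mu(u,u'):=\min\{\lambda(u',u),L\}$. Define
\[
e\colon J\to\R^A=\R^6,\qquad e\langle u,\tau\rangle:=\bigl(\tau+\mu(u,u'')\bigr)_{u''\in A}.
\]
By the triangle inequality for $\mu$, the relation $e\langle u,\tau\rangle\leq e\langle u',\tau'\rangle$ holds exactly when $\tau'-\tau\geq\mu(u,u')$. So $e$ is monotone, and it reflects the order among points with $0\leq\tau<L$. It commutes with shifts, and the least coordinate of $e\langle u,\tau\rangle$ is $\tau$.

Take the left Kan extension of $Z^a$ along $e$, and replace its values on the orthant $O:=[L,\infty)^6$ by a point. Call the result $X^a$. The replacement is the right Kan extension of the restriction to the complement of $O$. Since $Z^a$ is empty for $\tau<0$, the value of $X^a$ outside $O$ involves only the finitely many points of $J$ with $0\leq\tau<L$. Hence $X^a$ is tame, and
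\begin{equation}\label{eq:restrict}
X^a\circ e\simeq Z^a\quad\text{on the points with }\tau<L .
\end{equation}

The maps and homotopies of~\ref{pt:Z} pass to the left Kan extensions, as $e$ commutes with shifts. They then pass to $X^0$ and $X^1$. Indeed, $X^a(t)$ is contractible on $O$ for $t\geq0$, so the space of maps into it depends only on the restriction of the source to the complement of $O$. Thus $\dHo(X^0,X^1)\leq1$.

Suppose that $X^0$ and $X^1$ are $c$-interleaved. Let $J'\subset J$ be the down-set where $\tau\leq T$. Pull the interleaving back along
\[
I_T[c]\times J'\to\R^6[c],\qquad((t,a),y)\mapsto(e(y)+t,a).
\]
By~\eqref{eq:restrict} we obtain a functor $I_T[c]\to\Fun(J',\Sp)$ whose sheets are $t\mapsto Z^a(t)|_{J'}$.

Restriction to $J'$ is fully faithful on the presheaves $Z^a(t)$ with $t\in I_T$. To see this, note that its right adjoint extends a functor by a point outside $J'$, and so preserves the property of inverting $W$. Since $p^a_t$ lies in $J'$, the Yoneda lemma gives
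\[
\Map\bigl(Z^a(t)|_{J'},Z|_{J'}\bigr)\simeq Z_{p^a_t}\simeq\Map\bigl(Z^a(t),Z\bigr)
\]
for every presheaf $Z$ on $\U$. We therefore have a functor $I_T[c]\to\U$ whose sheets are equivalent to the restrictions of $p^0$ and $p^1$. Its composite with the functor of Lemma~\ref{lem:UtoB} contradicts Corollary~\ref{cor:window}. Hence $d(X^0,X^1)\geq c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS}
U.~Bauer, T.~Br\"ustle, and L.~Scoccola.
An algebraic introduction to persistence.
arXiv:2604.07022, 2026.

\bibitem{Baues}
H.~J. Baues.
\emph{Algebraic homotopy}.
Cambridge University Press, 1989.

\bibitem{Bj}
A.~Bj\"orner.
Topological methods.
In \emph{Handbook of combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{BL}
A.~J. Blumberg and M.~Lesnick.
Universality of the homotopy interleaving distance.
\emph{Trans. Amer. Math. Soc.}, 376, 2023.

\bibitem{CJT}
W.~Chach\'olski, A.~Jin, and F.~Tombari.
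Realisations of posets and tameness.
arXiv:2112.12209, 2021.

\bibitem{DKS}
W.~G. Dwyer, D.~M. Kan, and J.~H. Smith.
Homotopy commutative diagrams and their realizations.
\emph{J. Pure Appl. Algebra}, 57:5--24, 1989.

\bibitem{Eis}
D.~Eisenbud.
Homological algebra on a complete intersection, with an application to group representations.
\emph{Trans. Amer. Math. Soc.}, 260:35--64, 1980.

\bibitem{FLM}
P.~Frosini, C.~Landi, and F.~M\'emoli.
The persistent homotopy type distance.
\emph{Homology Homotopy Appl.}, 21(2):231--259, 2019.

\bibitem{GHN}
D.~Gepner, R.~Haugseng, and T.~Nikolaus.
Lax colimits and free fibrations in $\infty$-categories.
\emph{Doc. Math.}, 22:1225--1266, 2017.

\bibitem{LS}
E.~Lanari and L.~Scoccola.
Rectification of interleavings and a persistent Whitehead theorem.
\emph{Algebr. Geom. Topol.}, 23(2):803--832, 2023.

\bibitem{HTT}
J.~Lurie.
\emph{Higher topos theory}.
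Princeton University Press, 2009.

\bibitem{HA}
J.~Lurie.
\emph{Higher algebra}.
2017.

\bibitem{Vogt}
R.~M. Vogt.
A note on homotopy equivalences.
\emph{Proc. Amer. Math. Soc.}, 32:627--629, 1972.

\end{thebibliography}

\end{document}
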